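\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}[1]{{\cal C}(#1)}
\DeclareMathOperator{\PG}{PG}

\title{A short proof of stability and of the chromatic number for the Kneser graph on chambers of a finite projective $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be the opposition graph on the chambers of $\PG(3,q)$. Metsch classified the largest independent sets of $\Gamma$ and bounded all other maximal ones by $9(q+1)(5q^2+1)$ for $q\ge 43$, and he showed that the chromatic number is $q^2+q$ for $q\ge 47$. We give a short, elementary and self-contained proof by restricting independent sets to spreads. It yields the classification and the smaller bound $4q^3+(q+1)^3$ for every $q$, and the chromatic number for $q\ge 4$.
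\end{abstract}

\section{Introduction}

We write a \emph{chamber} of $\PG(3,q)$ as a triple $(P,\ell,\pi)$, where $P$ is a point, $\ell$ is a line, $\pi$ is a plane and $P\in\ell\subseteq\pi$. Chambers $(P,\ell,\pi)$ and $(Q,h,\tau)$ are \emph{opposite} if $P\notin\tau$, $Q\notin\pi$ and $\ell\cap h=\emptyset$. Joining opposite chambers turns the set of all chambers into a graph $\Gamma$. Given a point or a plane $x$, let $\F{x}$ consist of the chambers $(P,\ell,\pi)$ with $\ell$ incident with $x$. No two of these have skew lines, so $\F{x}$ is an independent set of $\Gamma$. Its size is $(q^2+q+1)(q+1)^2$.

De Beule, Mattheus and Metsch \cite{DMM} used eigenvalues to show that no independent set is larger. The main theorem of Metsch \cite{Metsch} (Theorem 1.1 in the arXiv version) says for $q\ge 43$ that the sets $\F{x}$ are the only largest independent sets and that all other maximal ones have at most $9(q+1)(5q^2+1)$ elements, and for $q\ge 47$ that $\Gamma$ has chromatic number $q^2+q$. We prove this theorem in the following stronger form. The separate result of \cite{Metsch} on generalized quadrangles is not considered here.

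\begin{theorem}\label{main}
For every prime power $q$, the graph $\Gamma$ has the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm (\alph{enumi})}
\item An independent set has maximum size if and only if it equals $\F{x}$ for some point or plane $x$.
\item All other maximal independent sets have size at most $4q^3+(q+1)^3$.
\item For $q\ge 4$, the chromatic number equals $q^2+q$.
\end{enumerate}
\end{theorem}

These statements are known, and our contribution is the proof. Heering and Metsch \cite{HM} obtained the sharp bound $3q^3+5q^2+3q+1$ in (b), as well as (c) for all $q$. They did so by a detailed classification of large maximal independent sets, supplemented by computer calculations for $q\le 5$. Heering, Lansdown and Metsch \cite{HLM} proved (a) for all $q$. Their tool is that a largest independent set has exactly $(q+1)^2$ chambers with line in any given spread. This comes from a description of an eigenspace of $\Gamma$ and applies only to sets of maximum size.

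Our proof also uses spreads. For chambers whose lines belong to one spread, opposition depends only on the points and the planes. From this we obtain in Lemma \ref{spread} that an independent set of such chambers has at most $4q$ elements, unless they all have the same line. Averaging over all spreads then gives (a) and (b), including the independence number. In particular, we never have to count the chambers whose lines meet a given line, which is the main work in \cite{Metsch}, and we need neither eigenvalues nor a computer. Part (c) is deduced as in \cite{Metsch}, except that the theorem quoted there from \cite{HowMany} is proved here by one double count.

\textsc{Remark}. Averaging over spreads is a classical method for Erd\H os-Ko-Rado problems on subspaces, see Greene and Kleitman \cite{GK}, and it is applied to sets of lines in \cite[Section 2]{HM}. That section also contains, for maximal independent sets, versions of three simple observations used below: Lemma \ref{oneline}, statement \eqref{repeated}, and the bound $q+1$ on the number of what we call central lines.

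\section{A stability theorem}

The aim of this section is the following bound, from which parts (a) and (b) of Theorem \ref{main} follow at once. By the \emph{points}, \emph{lines} and \emph{planes of} a set of chambers we mean those that occur in its members.

\begin{theorem}\label{stability}
If an independent set $X$ of $\Gamma$ has two skew lines, then $|X|\le 4q^3+(q+1)^3$.
\end{theorem}

We use only the following standard facts. Put $\theta=q^2+q+1$. The space $\PG(3,q)$ has $(q^2+1)\theta$ lines, and each occurs in $(q+1)^2$ chambers. Lines that pairwise meet are all incident with one point or with one plane. A \emph{spread} is a set of $q^2+1$ pairwise skew lines. Spreads exist; for instance, the one-dimensional subspaces of $\mathbb{F}_{q^2}^2$ form one when viewed over $\mathbb{F}_q$. Finally, a duality of $\PG(3,q)$ interchanges points and planes and preserves skewness and opposition.

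\begin{lemma}\label{oneline}
Let $X$ be independent, let $(Q,h,\tau)\in X$, and let $\ell$ be a line skew to $h$. Then every chamber of $X$ with line $\ell$ has the point $\ell\cap\tau$ or the plane $\langle\ell,Q\rangle$. In particular, there are at most $2q+1$ such chambers.
\end{lemma}
\begin{proof}
A chamber $(P,\ell,\pi)$ of $X$ is not opposite to $(Q,h,\tau)$, so $P\in\tau$ or $Q\in\pi$.
\end{proof}

\begin{lemma}\label{spread}
Let $Y$ be an independent set whose lines belong to one spread. If $Y$ has at least two lines, then $|Y|\le 4q$.
\end{lemma}
\begin{proof}
Every point and every plane is incident with at most one line of $Y$, and so occurs in at most $q+1$ chambers of $Y$. Moreover,
\begin{equation}\label{pair}
P\in\tau\ \text{ or }\ Q\in\pi\qquad\text{for all }(P,\ell,\pi),(Q,h,\tau)\in Y.
\end{equation}
This is trivial if $\ell=h$, and otherwise it holds because $\ell$ and $h$ are skew.

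Call a point or plane \emph{repeated} if it occurs in at least two chambers of $Y$. We claim that
\begin{equation}\label{repeated}
\begin{gathered}
\text{a repeated point lies in all planes of $Y$, and}\\
\text{a repeated plane contains all points of $Y$.}
\end{gathered}
\end{equation}
Indeed, two chambers of $Y$ with the same point $P$ have the same line $\ell$, and their planes intersect in $\ell$. If some $(Q,h,\tau)\in Y$ had $P\notin\tau$, then \eqref{pair} would put $Q$ in both planes and thus on $\ell$. But then $h=\ell$ and so $P\in\tau$, a contradiction. The second assertion is dual to the first.

\medskip
Case 1. There are a repeated point $P_0$ and a repeated plane $\pi_0$.

At most $2q+2$ chambers of $Y$ have the point $P_0$ or the plane $\pi_0$. Let $Y'$ be the set of the remaining ones. Since $3q+2\le 4q$, it suffices to show that $|Y'|\le q$, and we may assume that $Y'\neq\emptyset$.

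For $(P,\ell,\pi)\in Y'$ we have $\pi\cap\pi_0=PP_0$ by \eqref{repeated}. This is the same line $m$ for all chambers of $Y'$. To see this, take two of them, with notation as in \eqref{pair} and with $Q\in\pi$, say. Then $Q\in\pi\cap\pi_0=PP_0$, so $QP_0=PP_0$.

Every chamber of $Y$ now has its point on $m$ or its plane through $m$, so $m$ meets all lines of $Y$. As $Y$ has at least two lines and these are pairwise skew, $m$ is not one of them. Hence a chamber $(P,\ell,\pi)\in Y'$ is determined by its point $P\in m\setminus\{P_0\}$, because $\ell$ is the line of $Y$ on $P$ and $\pi=\langle\ell,m\rangle$. Thus $|Y'|\le q$.

\medskip
Case 2. No point is repeated or no plane is repeated.

By duality we may assume that no point is repeated. Fix $(P,\ell,\pi)\in Y$ and let $n$ be the number of chambers $(Q,h,\tau)\in Y$ with $Q\in\pi\setminus\ell$. For such a chamber $h\ne\ell$, so $\tau$ does not contain $\ell$. Therefore $\tau$ contains exactly $q-1$ points of $\pi\setminus\ell$ other than $Q$. Applying \eqref{pair} to all pairs of these $n$ chambers gives $\binom n2\le n(q-1)$, so
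\begin{equation}\label{affine}
n\le 2q-1.
\end{equation}

If some plane is repeated, choose the fixed chamber so that $\pi$ is this plane. Then all points of $Y$ lie in $\pi$, and $|Y|\le (q+1)+n\le 3q$.

If no plane is repeated, then by Lemma \ref{oneline} every line occurs in at most two chambers of $Y$. Hence at least $|Y|(|Y|-2)/2$ unordered pairs of chambers of $Y$ have distinct lines. In each such pair, the point of one chamber lies in the plane of the other but not on its line. By \eqref{affine} there are at most $|Y|(2q-1)$ pairs of this kind, and thus $|Y|\le 4q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Call a line of $X$ \emph{central} if it is skew to no line of $X$, and let $z$ be the number of central lines. These lines pairwise meet, so they are all incident with some point or plane $x$. Since $X$ has two skew lines, it has a line that is not incident with $x$. Only $q+1$ of the lines incident with $x$ meet that line, so $z\le q+1$.

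For a spread $S$, let $X_S$ be the set of chambers of $X$ with line in $S$. If $S$ contains a central line, then this is the only line of $X_S$, so $|X_S|\le(q+1)^2$. If $S$ contains no central line, then $|X_S|\le 4q$. This follows from Lemma \ref{oneline} when $X_S$ has just one line, and from Lemma \ref{spread} when it has more.

The collineation group is transitive on lines, so every line belongs to the same number $r>0$ of spreads. There are $(q^2+1)\theta$ lines and each spread has $q^2+1$ of them, so the number of spreads is $\theta r$. No spread contains two central lines, so exactly $zr$ spreads contain one. Consequently
\[
r|X|=\sum_S|X_S|\le zr\,(q+1)^2+(\theta-z)r\cdot 4q .
\]
As $(q+1)^2\ge 4q$ and $z\le q+1$, we obtain $|X|\le (q+1)^3+q^2\cdot 4q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a) and (b)]
Let $X$ be a maximal independent set. If its lines pairwise meet, then $X$ is contained in some $\F{x}$ and therefore equal to it. Otherwise $|X|\le 4q^3+(q+1)^3$ by Theorem \ref{stability}. This proves (b). Part (a) follows because every $\F{x}$ has $\theta(q+1)^2$ elements and
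\[
\theta(q+1)^2-\bigl(4q^3+(q+1)^3\bigr)=q^2(q-1)^2>0.\qedhere
\]
\end{proof}

\section{The chromatic number}

It remains to prove part (c) of Theorem \ref{main}. The upper bound comes from the coloring of lines given by Chowdhury, Godsil and Royle \cite{CGR}, which is also used in \cite{Metsch}.

\begin{example}\label{coloring}
Fix a plane $\pi$ and a line $\ell$ in it. A line without a point in $\pi\setminus\ell$ either equals $\ell$ or meets $\pi$ in a single point of $\ell$, and so it lies in a plane through $\ell$ other than $\pi$. Hence the sets $\F{x}$ cover all chambers when $x$ runs through the $q^2$ points of $\pi\setminus\ell$ and the $q$ planes through $\ell$ other than $\pi$. Thus $q^2+q$ colors suffice for $\Gamma$.
\end{example}

For the lower bound we need the following special case of \cite[Theorem 2.2]{HowMany}, which we prove directly.

\begin{lemma}\label{lines}
A set $A$ of points of $\PG(3,q)$ meets at most $\theta+|A|q^2$ lines. Dually, at most $\theta+|B|q^2$ lines lie in some member of a set $B$ of planes.
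\end{lemma}
\begin{proof}
Any $k$ points of a plane meet at most $kq+1$ lines of that plane, since the first is on $q+1$ lines and each further one adds at most $q$.

We may assume that $A$ contains a point $R$. There are $\theta$ lines on $R$; let $n$ be the number of other lines that meet $A$. Consider the $q^3$ planes that miss $R$. Each line missing $R$ lies in $q$ of them, and each point other than $R$ lies in $q^2$ of them. Summing over these planes gives
\[
nq\le\sum_{\pi\not\ni R}\bigl(q\,|A\cap\pi|+1\bigr)=q^3(|A|-1)+q^3=|A|q^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
Let $q\ge 4$ and consider a coloring of $\Gamma$ with $\chi$ colors. Let $t$ be the number of color classes that have two skew lines. Each of them has fewer than $q^2(q+1)^2$ elements by Theorem \ref{stability}, since
\[
q^2(q+1)^2-4q^3-(q+1)^3=(q-4)(q^3+q^2+2q+5)+19>0 .
\]
Each of the other $\chi-t$ classes is contained in a set $\F{x}$; choose one such $x$ for each class. Applying Lemma \ref{lines} to the chosen points and to the chosen planes, we find that these classes together have at most $2\theta+(\chi-t)q^2$ lines. Counting all chambers therefore yields
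\[
(q^2+1)\theta(q+1)^2\le\bigl(2\theta+(\chi-t)q^2\bigr)(q+1)^2+tq^2(q+1)^2 .
\]
The terms in $t$ cancel, and we are left with
\[
\chi q^2\ge(q^2-1)\theta=q^4+q^3-q-1>q^2(q^2+q-1).
\]
Hence $\chi\ge q^2+q$, and Example \ref{coloring} completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CGR}
A.~Chowdhury, C.~Godsil and G.~Royle.
Colouring lines in projective space.
\emph{J. Combin. Theory Ser. A} 113 (2006), 39--52.

\bibitem{DMM}
J.~De~Beule, S.~Mattheus and K.~Metsch.
An algebraic approach to Erd\H os-Ko-Rado sets of flags in spherical buildings.
arXiv:2007.01104.

\bibitem{GK}
C.~Greene and D.~J.~Kleitman.
Proof techniques in the theory of finite sets.
In \emph{Studies in Combinatorics}, MAA Stud. Math. 17 (1978), 22--79.

\bibitem{HLM}
P.~Heering, J.~Lansdown and K.~Metsch.
Maximum Erd\H os-Ko-Rado sets of chambers and their antidesigns in vector-spaces of even dimension.
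arXiv:2406.00740.

\bibitem{HM}
P.~Heering and K.~Metsch.
Maximal cocliques and the chromatic number of the Kneser graph on chambers of $\PG(3,q)$.
arXiv:2311.10392.

\bibitem{HowMany}
K.~Metsch.
How many $s$-subspaces must miss a point set in $\PG(d,q)$.
\emph{J. Geom.} 86 (2006).

\bibitem{Metsch}
K.~Metsch.
The chromatic number of two families of generalized Kneser graphs related to finite generalized quadrangles and finite projective $3$-spaces.
\emph{Electron. J. Combin.} 28(3) (2021), P3.2. arXiv:2102.06688.

\end{thebibliography}

\end{document}
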